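\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[vmargin=3cm,hmargin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
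\newcommand{\C}{\mathbb{C}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}

\title[Handlebody groups and their profinite completions]{A logarithmic model for handlebody groups, and their profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stable curves with only rational components form a closed substack of the Deligne--Mumford compactification. We show that this stack, with its induced logarithmic structure, is a classifying space for the handlebody group. This solves a problem of D.~Petersen. The resulting action of the absolute Galois group of $\Q$ on conjugacy classes of finite index subgroups is faithful, so each genus $g\geq 3$ has arbitrarily many non-isomorphic finite index subgroups with the same profinite completion. We also show that for $g\geq 24$ the handlebody group itself has the same profinite completion as a finitely generated subgroup of infinite index. In these genera it is neither profinitely rigid nor Grothendieck rigid, which answers two questions of Andrew, Hensel, Hughes and Wade.
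\end{abstract}
\maketitle

\section{Introduction}

This paper has two aims. The first is to realise the mapping class group of a 3-dimensional handlebody as the fundamental group of an algebro-geometric object. The second is to show that this group and its finite index subgroups need not be determined by their finite quotients. In both cases we cut the handlebody along a system of discs and then control the dependence on the system.

Let $\HH_{g,n}$ denote the mapping class group of a genus $g$ handlebody with $n$ marked points on its boundary, and put $\HH_g=\HH_{g,0}$. Giansiracusa \cite{Gia} showed that classifying spaces of handlebody groups are assembled from genus zero pieces by a derived modular envelope. Hainaut and Petersen \cite{HP} used this to find a classifying space inside $\mathcal{M}_{g,n}$, namely the locus of hyperbolic surfaces whose short geodesics cut them into planar pieces. Their locus is open in the analytic topology and is not algebraic. The genus zero pieces, however, have models in logarithmic geometry, due to Vaintrob \cite{Vai}. This led Petersen to ask for a log scheme or log stack whose analytification is a classifying space for the handlebody group \cite[\S1.3]{AHHW}.

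Let $\ZZ_{g,n}\subset\Mbar_{g,n}$ be the reduced closed substack of stable curves whose irreducible components all have geometric genus zero. We give it the restriction of the log structure defined by the boundary divisor. It is a proper log stack over $\Z$. The analytification of a log stack $\XX$ is its Kato--Nakayama space $\XX^{\KN}$.

\begin{thmA}\label{thm-log}
If $2g-2+n>0$ then $\ZZ_{g,n}^{\KN}$ is an orbifold classifying space for $\HH_{g,n}$. The map $\ZZ_{g,n}\to\Mbar_{g,n}$ induces the inclusion of $\HH_{g,n}$ in the mapping class group of the boundary surface.
\end{thmA}

For the proof we pull $\ZZ_{g,n}^{\KN}$ back to Harvey's bordification of Teichm\"uller space. The result is a union of contractible faces, one for each multicurve with planar complement. Each such multicurve bounds a complete disc system in exactly one handlebody, and the complete disc systems in a given handlebody form a contractible poset. One may think of Theorem \ref{thm-log} as an algebraic form of the theorem of Hainaut and Petersen, who anticipated that handlebody groups are motivic.

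An algebraic model gives an outer action of $G_\Q=\mathrm{Gal}(\overline{\Q}/\Q)$ on the profinite completion $\wh{\HH}_{g,n}$. Hence $G_\Q$ permutes the conjugacy classes of finite index subgroups of $\HH_{g,n}$.

\begin{thmA}\label{thm-galois}
If $2g+n\geq 4$ then $G_\Q$ acts faithfully on the set of conjugacy classes of finite index subgroups of $\HH_{g,n}$. In particular it embeds in $\Out(\wh{\HH}_{g,n})$. For all $g\geq 3$ and $m\geq 1$, the group $\HH_g$ has $m$ pairwise non-isomorphic subgroups of the same finite index with isomorphic profinite completions.
\end{thmA}

The use of Galois conjugation to produce such examples goes back to Serre \cite{Serre}. For the full mapping class group, faithfulness of the outer action is known; see \cite{Boggi}. Our proof uses Belyi's theorem, Boggi's description of normalisers in the procongruence mapping class group, and Hensel's rigidity theorem.

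\subsection{Profinite rigidity}
A finitely generated residually finite group $G$ is \textbf{profinitely rigid} if every finitely generated residually finite group with profinite completion $\wh{G}$ is isomorphic to $G$. It is \textbf{Grothendieck rigid} if no proper finitely generated subgroup $\Gamma$ induces an isomorphism $\wh{\Gamma}\to\wh{G}$. Andrew, Hensel, Hughes and Wade ask whether handlebody groups have either property \cite[\S4.3]{AHHW}. Galois conjugation does not change $\HH_g$ itself, since $\ZZ_{g,0}$ is defined over $\Q$. A different argument gives the following.

\begin{thmA}\label{thm-pair}
For $g\geq 24$, the group $\HH_g$ has a finitely generated subgroup of infinite index, not isomorphic to $\HH_g$, whose inclusion induces an isomorphism of profinite completions. Thus $\HH_g$ is neither Grothendieck rigid nor profinitely rigid.
\end{thmA}

The first failures of Grothendieck rigidity were found by Platonov and Tavgen \cite{PT} in products of two free groups, and finitely presented examples were given by Bridson and Grunewald \cite{BG}. Nyberg-Brodda \cite{NB} has recently shown that braid groups are not profinitely rigid, by a method that is special to those groups.

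Our subgroup fixes a surjection from the fundamental group of the handlebody onto Thompson's simple group. Cutting a handle leaves two discs, which can be moved independently over the remaining boundary. The stabiliser in the resulting product is a Platonov--Tavgen fibre product. We propagate its properties to larger and larger subgroups, first by moving more discs and then by changing the disc system.

We do not decide Theorem \ref{thm-pair} for $2\leq g\leq 23$, nor whether the subgroup can be finitely presented. The remaining question of \cite[\S4.3]{AHHW}, whether every group with the same completion embeds as such a subgroup, is also left open.

\section{Handlebodies and disc systems}

\subsection{Handlebody groups}
Let $S$ be a closed oriented surface of genus $g$ with $n$ labelled punctures, where $2g-2+n>0$, and let $\Mod_{g,n}$ be its pure mapping class group. A \textbf{filling} of $S$ is a handlebody bounded by the underlying closed surface, taken up to diffeomorphism relative to the boundary. The group $\Mod_{g,n}$ acts transitively on fillings, and $\HH_{g,n}$ is the stabiliser of one. A \textbf{meridian} is a curve that bounds a disc in the filling.

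\begin{theorem}[Hensel \cite{Hen}; see also \cite{HeHo} for (1)]\label{hensel}
\leavevmode
\begin{enumerate}
\item For $g\geq 3$, every isomorphism between finite index subgroups of $\HH_g$ is conjugation by a diffeomorphism of the handlebody, possibly reversing orientation.
\item For $g\geq 4$, every injective homomorphism $\HH_g\to\Mod_{g,0}$ is conjugation by a diffeomorphism of the surface, possibly reversing orientation.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cohopf}
For $g\geq 4$, no proper subgroup of $\HH_g$ is isomorphic to $\HH_g$.
\end{corollary}
\begin{proof}
Such a subgroup has the form $h\HH_gh^{-1}$. A Dehn twist lies in $\HH_g$ exactly when its curve is a meridian \cite{McC06}, so $h$ sends meridians to meridians. Hence $h$ extends over the handlebody and normalises $\HH_g$.
\end{proof}

\subsection{Complete disc systems}
A \textbf{multicurve} is a possibly empty set of distinct isotopy classes of disjoint essential non-peripheral curves in $S$. It is \textbf{planar} if all complementary components have genus zero. A planar multicurve consists of meridians for exactly one filling $V$, and we call it a \textbf{complete disc system} in $V$. Any larger multicurve is again a complete disc system in $V$. Let $\DD_0(V)$ be the poset of complete disc systems under inclusion.

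The next statement is due to Giansiracusa \cite[\S6.2]{Gia}, who allows parallel discs. We recall the argument in the form that we need.

\begin{proposition}\label{contractible}
The poset $\DD_0(V)$ is contractible.
\end{proposition}
\begin{proof}
If $g=0$ then the empty system is a least element. If $g>0$ then the poset $\DD(V)$ of nonempty multicurves of meridians is contractible; see \cite[Theorem 5.3]{McC91}, and \cite[Theorem 4.10]{PW} for the case with marked points. Cut $V$ along $\sigma\in\DD(V)$ into handlebodies $V_i$, and replace the scars by marked points. The complete systems containing $\sigma$ form the poset $\prod_i\DD_0(V_i)$, which is contractible by induction on $3g-3+n$. Quillen's fibre lemma gives $\DD_0(V)\simeq\DD(V)$.
\end{proof}

\subsection{Slides and a presentation}\label{standard}
Let $\HH^1_g$ be the mapping class group of a genus $g$ handlebody $V$ relative to a marked boundary disc. We view $V$ as a boundary connected sum of $g$ solid tori. The complement of the marked disc in $\partial V$ is then a disc with a row of $g$ holes, called the \textbf{planar part}, with a one-holed torus $S_i$ glued to the $i$th hole. Let $a_i\subset S_i$ be the meridian, and let $x_1,\dots,x_g$ be the dual basis of $\pi=\pi_1V$, based in the marked disc.

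For $k\leq g$ we identify $\HH^1_k$ with the subgroup supported on the first $k$ summands. Let $b_i\in\HH^1_g$ be the half twist exchanging the summands $i$ and $i+1$. It exchanges $a_i$ with $a_{i+1}$ and $x_i$ with $x_{i+1}$.

A \textbf{slide} of the system $\{a_1,\dots,a_k\}$ replaces one curve by its band sum with another. The following is a form of Suzuki's generation theorem \cite{Suz}.

\begin{lemma}\label{slides}
For $k\geq 2$, the group $\HH^1_k$ is generated by the stabiliser of $\{a_1,\dots,a_k\}$ and any one element that changes this system by a slide. For $k=1$ it equals the stabiliser.
\end{lemma}
\begin{proof}
Any two systems of $k$ discs that cut the handlebody into a ball are related by slides, even if isotopies may not cross the marked disc \cite[Propositions 2.4 and 7.1]{OS}. The group is transitive on such systems, and the stabiliser of one system is transitive on its slides.
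\end{proof}

\begin{proposition}\label{presentation}
For $g\geq 5$, the group $\HH^1_g$ is obtained from $\HH^1_4$ by adding the generators $b_4,\dots,b_{g-1}$ and the following relations:
\begin{enumerate}
\item $b_ib_{i-1}b_i=b_{i-1}b_ib_{i-1}$ for $i\geq 4$, and $b_ib_j=b_jb_i$ for $|i-j|\geq 2$;
\item $b_4$ commutes with $\HH^1_3$, and $b_i$ commutes with $\HH^1_4$ for $i\geq 5$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the semi-simplicial set of tethered handles, whose $p$-simplices are the cosets $\HH^1_k/\HH^1_{k-p-1}$. It is $(k-3)/2$-connected, by Hatcher and Wahl \cite{HW}; see \cite[\S5.7]{RWW} and \cite[\S3.1]{LS}. So it is simply connected for $k\geq 5$. With suitable conventions, the faces of an edge are given by right multiplication by $1$ and $b_{k-1}$, and the faces of a triangle by $1$, $b_{k-2}$ and $b_{k-1}b_{k-2}$.

Let $G$ be obtained from $\HH^1_{k-1}$ by adding a generator $b_{k-1}$ that commutes with $\HH^1_{k-2}$ and satisfies the braid relation with $b_{k-2}$. These relations ensure that the same face formulas define a connected 2-dimensional semi-simplicial set from cosets in $G$. The map $G\to\HH^1_k$ is onto, because the original complex is connected. Its kernel acts freely on the new complex, with quotient the original 2-skeleton. Hence the kernel is trivial. The proposition follows by induction on $k$.
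\end{proof}

\section{Proofs of Theorems \ref{thm-log} and \ref{thm-galois}}

\subsection{Kato--Nakayama spaces}
A fine saturated log Deligne--Mumford stack $\XX$ of finite type over $\C$ has an associated topological stack $\XX^{\KN}$, defined on \'etale charts as in \cite{KN}. If the log structure on $\XX'$ is pulled back along $\XX'\to\XX$, then $(\XX')^{\KN}$ is the corresponding pullback of $\XX^{\KN}$.

The space $\Mbar_{g,n}^{\KN}$ is the real oriented blow-up of $\Mbar_{g,n}(\C)$ along the boundary. It is the quotient stack $[\BB/\Mod_{g,n}]$, where $\BB$ is Harvey's bordification of Teichm\"uller space; see \cite{Har} and \cite[Chapter XV, \S8]{ACG}. We need two standard properties.
\begin{enumerate}
\item The space $\BB$ is a disjoint union of faces $\BB_\sigma$, indexed equivariantly by the multicurves $\sigma$. The face $\BB_\sigma$ lies over the stable curves obtained by pinching $\sigma$.
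\item For a pants decomposition $P$, the set $\bigcup_{\sigma\subset P}\BB_\sigma$ is open. Fenchel--Nielsen coordinates identify it with $([0,\infty)\times\R)^P$, and $\BB_\sigma$ is the subset where exactly the lengths of the curves in $\sigma$ vanish.
\end{enumerate}

\subsection{The locus of curves with rational components}

\begin{proof}[Proof of Theorem \ref{thm-log}]
Let $\BB^0$ be the union of the faces $\BB_\sigma$ with $\sigma$ planar. By (1), we have $\ZZ_{g,n}^{\KN}=[\BB^0/\Mod_{g,n}]$. For a planar multicurve $\tau$, put
\[
U_\tau=\bigcup_{\sigma\subset\tau,\ \sigma\text{ planar}}\BB_\sigma .
\]
Choose a pants decomposition $P\supset\tau$. In the chart (2), the set $U_\tau$ is the part of $\BB^0$ where the lengths in $P\sm\tau$ are positive, so it is open in $\BB^0$. Multiply the lengths of the curves in $\tau$ by a parameter $t\in[0,1]$. This preserves each face when $t>0$, and lands in $\BB_\tau$ when $t=0$. It is therefore a deformation retraction of $U_\tau$ onto the contractible space $\BB_\tau$.

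Topologise the poset of planar multicurves by taking downward closed sets to be open. The map from $\BB^0$ sending $\BB_\sigma$ to $\sigma$ is continuous, and the preimages of the minimal basic open sets are the $U_\tau$. By McCord's theorems \cite[Theorems 2 and 6]{McCord}, the space $\BB^0$ is weakly equivalent to the realisation of the poset.

This poset is the disjoint union of the $\DD_0(V)$ over all fillings $V$. By Proposition \ref{contractible}, the components of $\BB^0$ are weakly contractible and correspond equivariantly to fillings. If $\BB^V$ is the component of $V$, then
\[
\ZZ_{g,n}^{\KN}=[\BB^V/\HH_{g,n}].
\]
Its map to $[\BB/\Mod_{g,n}]$ is induced by the two inclusions, which gives the last assertion.
\end{proof}

\begin{remark}
To replace a marked point by a marked disc, add the log structure given by the zero section of the tangent line at that point, as in \cite[\S8.5]{BDPW}. This replaces the Kato--Nakayama space by the circle bundle of tangent directions, and the group by the corresponding central extension. So Theorem \ref{thm-log} also provides models for handlebodies with marked discs.
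\end{remark}

\subsection{The Galois action}
Let $\XX$ be a geometrically connected fine saturated log Deligne--Mumford stack of finite type over $\Q$. Finite Kummer \'etale covers of $\XX_{\overline{\Q}}$ are equivalent to finite covering spaces of $\XX^{\KN}$. For log schemes over $\C$ see \cite{KN,Ill,CSST}; the case of stacks follows by \'etale descent. Replacing $\C$ by $\overline{\Q}$ changes nothing, since each such cover is a finite \'etale cover of a root stack of finite type. We therefore have an exact sequence, natural in $\XX$,
\begin{equation}\label{ses}
1\to\wh{\pi_1(\XX^{\KN})}\to\pi_1^{\text{k\'et}}(\XX)\to G_\Q\to 1 .
\end{equation}
For $\XX=\ZZ_{g,n}$ this gives a homomorphism $G_\Q\to\Out(\wh{\HH}_{g,n})$. Finite index subgroups of $\HH_{g,n}$ correspond to open subgroups of $\wh{\HH}_{g,n}$, and the latter are their profinite completions. Hence $G_\Q$ acts on conjugacy classes of finite index subgroups, preserving the index and the profinite completion.

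\subsection{A one-dimensional stratum}
Assume that $2g+n\geq 4$. A pants decomposition of meridians then has a curve adjacent to two different pairs of pants. Deleting it leaves a complete disc system $\alpha$ whose complement consists of one four-holed sphere and some pairs of pants.

Let $K\leq\Mod_{g,n}$ be the subgroup that fixes each curve of $\alpha$ together with its sides. It is a normal subgroup of finite index in $\Stab(\alpha)$, and $\Stab(\alpha)\leq\HH_{g,n}$. There is a central extension
\[
1\to A\to K\to F\to 1,
\]
where $A\cong\Z^\alpha$ is generated by Dehn twists and $F=\pi_1(\mathcal{M}_{0,4})$ is free of rank two. Conjugation by an element of $\Stab(\alpha)$ acts on $F$, up to inner automorphisms, as the automorphism of $\mathcal{M}_{0,4}$ given by its permutation of the four holes.

The gluing map $\mathcal{M}_{0,4}\to\Mbar_{g,n}$ associated with $\alpha$ lands in $\ZZ_{g,n}$. Let $\XX$ be $\mathcal{M}_{0,4}$ with the pulled-back log structure. Then $\XX^{\KN}=\BB_\alpha/K$. The morphisms over $\Q$,
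\begin{equation}\label{span}
\mathcal{M}_{0,4}\longleftarrow\XX\longrightarrow\ZZ_{g,n},
\end{equation}
induce $F\leftarrow K\to\HH_{g,n}$. Here the left-hand term has the trivial log structure.

Let $\check{M}$ be the procongruence mapping class group, that is, the closure of $\Mod_{g,n}$ in $\Out(\wh{\pi_1S})$. We use the following results of Boggi \cite{Boggi}; see also \cite[\S6]{BZ} and \cite[Theorem 4.9 and Corollary 4.11]{BF}.

\begin{theorem}\label{boggi}
The normaliser in $\check{M}$ of the closure of $A$ is the closure of $\Stab(\alpha)$. The closure of $K$ is an extension by $\wh{\Z}^{\alpha}$ of the product of the pure procongruence mapping class groups of the components of $S\sm\alpha$.
\end{theorem}

The congruence subgroup property holds in genus zero \cite{Asa}, so this product is $\wh{F}$. It follows that $\wh{K}\to\check{M}$ is injective, and so is $\wh{K}\to\wh{\HH}_{g,n}$.

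\begin{proof}[Proof of Theorem \ref{thm-galois}]
Suppose that $\omega\in G_\Q$ fixes every conjugacy class of open subgroups of $\wh{\HH}_{g,n}$. Lift $\omega$ to $\pi_1^{\text{k\'et}}(\XX)$. By \eqref{ses} and \eqref{span}, conjugation by the lift gives compatible automorphisms of $\wh{F}$, $\wh{K}$ and $\wh{\HH}_{g,n}$. We denote them all by $w$.

Let $U\leq\wh{F}$ be open, and let $L\leq\wh{K}$ be its preimage. For each open characteristic subgroup $N\leq\wh{\HH}_{g,n}$, the subgroups $LN$ and $w(L)N$ are conjugate. Such subgroups $N$ form a basis at the identity, because $\HH_{g,n}$ is finitely generated. By compactness there is an $h\in\wh{\HH}_{g,n}$ with $hLh^{-1}=w(L)$.

The group $w(L)$ is the preimage of $w(U)$. Both $U$ and $w(U)$ are non-abelian free profinite groups, so they have trivial centre. Hence $L$ and $w(L)$ both have centre $\wh{A}$, and the image of $h$ in $\check{M}$ normalises $\wh{A}$. By Theorem \ref{boggi}, that image lies in $\wh{K}\cdot\Stab(\alpha)$. Therefore $w(U)$ is conjugate in $\wh{F}$ to the image of $U$ under an automorphism of $\mathcal{M}_{0,4}$.

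It follows that every connected finite \'etale cover of $\mathcal{M}_{0,4}=\mathbb{P}^1\sm\{0,1,\infty\}$ over $\overline{\Q}$ is isomorphic, as a curve, to its conjugate by $\omega$. By Belyi's theorem \cite{Bel}, every elliptic curve over $\overline{\Q}$ has an open subset that is such a cover. So $\omega$ fixes every $j$-invariant, and $\omega=1$.

Finally, $G_\Q$ does not have finite exponent, so the orbits of this faithful action have unbounded size. For $g\geq 3$ and $n=0$, choose an orbit with at least $2m$ elements. By Theorem \ref{hensel}(1), an isomorphism class of finite index subgroups contains at most two conjugacy classes. The orbit therefore represents at least $m$ isomorphism classes.
\end{proof}

\section{Ample actions}

\subsection{Bundles and trivialisations}
The definitions in this section let us enlarge a pair of groups with the same profinite completion one step at a time.

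\begin{definition}
Let a group $G$ act transitively on a nonempty set $X$, with point stabiliser $G_x$. We say that $G$ is \textbf{ample} on $X$ if $G_x$ is finitely generated and $\wh{G_x}\to\wh{G}$ is an isomorphism. We say that $G$ is \textbf{full} on $X$ if its image in $\mathrm{Sym}(X)$ has no nontrivial finite quotient.
\end{definition}

A \textbf{bundle} over $X$ is a $G$-set with an equivariant map to $X$ that has finite fibres. A \textbf{trivialisation} is a partition of a bundle into sections.

\begin{lemma}\label{bundles}
Let $G$ act transitively on $X$.
\begin{enumerate}
\item The map $\wh{G_x}\to\wh{G}$ is an isomorphism if and only if every bundle has exactly one $G$-invariant trivialisation.
\item If $G$ is full then every bundle has at most one $G$-invariant trivialisation.
\end{enumerate}
\end{lemma}
\begin{proof}
A bundle $E$ is determined by the finite $G_x$-set $E_x$. An invariant trivialisation identifies $E_x$ with the set of its sections, and so extends the action on $E_x$ to $G$. Conversely, an extension identifies $E$ with the $G$-set $X\times E_x$. Thus invariant trivialisations correspond bijectively to extensions. Part (1) follows, since $\wh{G_x}\to\wh{G}$ is an isomorphism exactly when every action of $G_x$ on a finite set extends uniquely to $G$.

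If $G$ is full, the kernel of its action on $X$ maps onto every finite quotient of $G$. Hence $G_x$ is dense in $\wh{G}$, and extensions are unique.
\end{proof}

In particular, suppose that an ample action factors through a quotient of $G$. Then the quotient is ample too, since it has the same bundles with possibly fewer allowed actions, and its stabiliser is a quotient of $G_x$.

\begin{lemma}\label{enlarge}
Let $M$ be a subgroup of a group acting on $X$, and suppose that $M$ is ample.
\begin{enumerate}
\item If $M'$ is an ample subgroup and $M\cap M'$ contains a full subgroup, then $\langle M,M'\rangle$ is ample.
\item If $M\cap sMs^{-1}$ contains a full subgroup, then $\langle M,s\rangle$ is ample.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the full subgroup, and take a bundle for the larger group. Let $\theta$ be its unique $M$-invariant trivialisation. In case (1), the $M'$-invariant trivialisation equals $\theta$, since both are $R$-invariant. In case (2), we have $s\theta=\theta$ for the same reason. So in both cases there is exactly one invariant trivialisation.

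It remains to prove finite generation. In case (1), put $P=\langle M_x,M'_x\rangle$. As $R$ is transitive, $MP=RP=M'P$. This set is invariant under left multiplication by $M$ and $M'$, so it is the whole group. Hence the stabiliser is $P$.

In case (2), multiply $s$ on the left by an element of $M$ so that it fixes $x$; the hypothesis is unchanged. Put $P=\langle M_x,s\rangle$. Then $MP=RP=(sMs^{-1})P=sMP$, and we conclude as before.
\end{proof}

\subsection{Fibre products}
From now on, $Q$ denotes Thompson's group, usually called $V$. It is infinite, simple and finitely presented \cite{CFP}. It is generated by two elements $q_1,q_2$ \cite{Mas}, and $H_2(Q;\Z)=0$ \cite{SW}. No finite power of $Q$ has a nontrivial finite quotient.

\begin{proposition}[Platonov--Tavgen]\label{pt}
Let $G_1$ and $G_2$ be finitely generated groups with surjections onto $Q$. Then the action of $G_1\times G_2$ on $Q$ by left and right multiplication is ample.
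\end{proposition}
\begin{proof}
Suppose first that the two surjections are the same map from a free group of finite rank. The stabiliser of $1$ is then the fibre product. It is finitely generated because $Q$ is finitely presented. It has the same completion as the product because $\wh{Q}=1$ and $H_2(Q;\Z)=0$; see \cite{PT} and \cite[Theorem 5.1]{BG}. In general there is a free group of finite rank that maps onto both $G_1$ and $G_2$ compatibly with their maps to $Q$, and we pass to the quotient.
\end{proof}

\section{Proof of Theorem \ref{thm-pair}}

\subsection{Outline of the proof}\label{outline}
We work in $\HH^1_g$ with $g\geq 24$, using the notation of section \ref{standard}. Divide the last $21$ summands into three consecutive groups of seven, supported in disjoint subsurfaces $Y_1,Y_2,Y_3$. Let $J_c$ be the set of the last six indices in $Y_c$. Explicitly,
\[
J_1=\{g-19,\dots,g-14\},\quad J_2=\{g-12,\dots,g-7\},\quad J_3=\{g-5,\dots,g\}.
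\]
Define $\phi\colon\pi\to Q$ by sending the generators indexed by each $J_c$ to $q_1,q_2,q_1,q_2,q_1,q_2$ in order, and all other generators to $1$.

For each $c$ we shall define a subgroup $G_c\leq\HH^1_g$ that fixes the generators indexed by $J_c$. We show that $G_c$ is ample on the orbit of $\phi$ in $\Hom(\pi,Q)$. Our subgroup $\Gamma$ is generated by the three stabilisers of $\phi$. A homomorphism from $\Gamma$ to a finite group then extends to each $G_c$. Every relation in Proposition \ref{presentation} takes place in one $G_c$, so the extensions can be glued. Finally, we forget the marked disc.

\subsection{Moving two feet}
The \textbf{framed pure braid group} of a surface is the fundamental group of the space of ordered configurations of distinct points with unit tangent vectors. Write $P(\Sigma)$ for this group on two strands. A homomorphism $\pi_1\Sigma\to Q$ gives a map $P(\Sigma)\to Q\times Q$, and hence an action on $Q$ by left and right multiplication.

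\begin{lemma}\label{twofeet}
Let $\Sigma$ be a compact connected oriented surface with nonempty boundary and a homomorphism $\pi_1\Sigma\to Q$. Suppose that its interior contains disjoint connected subsurfaces $T_1,T_2,T_3$, each with one boundary component, such that every $\pi_1T_k$ maps onto $Q$. Then $P(\Sigma)$ is ample on $Q$.
\end{lemma}
\begin{proof}
Place the two points $p_1,p_2$ outside the $T_k$. The graph $K_{2,3}$ is planar, so we can join each $p_i$ to each $\partial T_k$ by an arc $t_{ik}$ in the complement of the subsurfaces, with the arcs meeting only at $p_1$ and $p_2$. Put $C_{ik}=t_{ik}\cup T_k$. Its complement is connected, and $C_{1k}\cap C_{2l}=\emptyset$ when $k\neq l$.

Let $M_{ik}\leq P(\Sigma)$ consist of the motions in which $p_i$ stays in a thin neighbourhood of $C_{ik}$ and the other point stays outside it. This is the image of a product of two finitely generated groups, each mapping onto $Q$. By Proposition \ref{pt} it is ample.

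For $k\neq l$, both $M_{1k}$ and $M_{2l}$ contain the motions in which $p_1$ stays near $C_{1k}$ and $p_2$ is fixed. These form a full subgroup. The pairs $(M_{1k},M_{2l})$ with $k\neq l$ are the edges of a hexagon. Applying Lemma \ref{enlarge}(1) around the hexagon, we find that the six groups generate an ample subgroup.

This subgroup is all of $P(\Sigma)$. Indeed, $\Sigma\sm C_{21}$ and $\Sigma\sm C_{22}$ cover $\Sigma\sm\{p_2\}$ and have connected intersection. By van Kampen's theorem for the unit tangent bundles, $\langle M_{21},M_{22}\rangle$ contains all motions with $p_2$ fixed. Likewise $\langle M_{11},M_{12}\rangle$ contains all motions with $p_1$ fixed. The first kind form the kernel of the map that forgets $p_1$, and the second kind map onto its target.
\end{proof}

\subsection{Cutting the handles outside a block}
Let $J$ be a nonempty union of some of the sets $J_c$, and put $\alpha_J=\{a_i: i\notin J\}$. Cutting $V$ along the corresponding discs gives a handlebody of genus $|J|$. Let $\Sigma_J$ be its boundary with the marked disc removed. Each cut handle leaves two discs in $\Sigma_J$, which we call its \textbf{feet}.

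Let $B_J\leq\HH^1_g$ consist of the mapping classes of the boundary that preserve $\alpha_J$ and induce the trivial mapping class of $\Sigma_J$. These are the classes given by framed braids of the feet that respect their pairing. Define
\[
G_J=\langle B_J,\HH^1_2\rangle,\qquad
X_J=\{\psi\in\Hom(\pi,Q):\psi(x_j)=\phi(x_j)\text{ for all }j\in J\}.
\]
The group $G_J$ fixes $x_j$ for $j\in J$, so it acts on $X_J$. The values on the other generators identify $X_J$ with $Q^u$, where $u=g-|J|$.

We shall use the usual generators of a surface braid group. Choose a disc in $\Sigma_J$ that contains all feet and misses the tori $S_j$ with $j\in J$. Then $B_J$ is generated by its elements supported in this disc, together with pushes of one chosen foot along \textbf{standard loops}. A standard loop runs directly from the disc to one torus $S_j$ with $j\in J$, round a generator of $\pi_1S_j$, and back.

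\begin{lemma}\label{support}
\leavevmode
\begin{enumerate}
\item Let $T$ be a subsurface that becomes a disc in $\Sigma_J$ containing both feet or neither foot of each cut handle. Every element of $\HH^1_g$ supported in $T$ lies in $G_J$.
\item If $J\subset J'$ then $G_{J'}\leq G_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The curve $\partial T$ is a meridian, and it cuts off a handlebody with one marked disc. Apply Lemma \ref{slides} to this handlebody and the curves of $\alpha_J$ in $T$. The stabiliser of these curves lies in $B_J$. The slide can be supported in a subsurface of the same kind that contains just two handles. An element of $B_J$ carries this subsurface to the support of $\HH^1_2$, so the slide also lies in $G_J$.

(2) We check the generators of $B_{J'}$. Those supported in the disc lie in $G_J$ by (1). A push through $S_j$ with $j\in J$ lies in $B_J$. A push through $S_j$ with $j\in J'\sm J$ is supported near two tori indexed outside $J$ and an arc joining them in the planar part. So it lies in $G_J$ by (1).
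\end{proof}

\begin{proposition}\label{ample}
The group $G_J$ is ample on $X_J$.
\end{proposition}
\begin{proof}
Let $\wt{B}$ be the framed pure braid group of the $2u$ feet. Moving a foot of the $i$th handle along a loop multiplies $x_i$, on the corresponding side, by the class of that loop in the subgroup $\langle x_j: j\in J\rangle$. Hence $\wt{B}$ acts on $X_J=Q^u$ through a surjection onto $Q^{2u}$, by left and right multiplications. In particular it is full.

\emph{Step 1: $\wt{B}$ is ample.} Number the cut handles from $1$ to $u$. Let $\wt{B}_i$ be the normal subgroup in which only the feet of handle $i$ move. It changes only the $i$th coordinate. The three consecutive pairs of summands in a set $J_c\subset J$ give subsurfaces $T_1,T_2,T_3$ as in Lemma \ref{twofeet}. Applying that lemma to $\Sigma_J$ with the other feet removed, we see that $\wt{B}_i$ is ample on each line parallel to the $i$th axis.

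Take a bundle over $Q^u$ for $\wt{B}$. Over each line in the first direction it has a unique $\wt{B}_1$-invariant trivialisation. Since $\wt{B}_1$ is normal, $\wt{B}$ preserves this family of trivialisations. Their sections therefore form a bundle over $Q^{u-1}$ for $\wt{B}$. Repeating with $\wt{B}_2,\dots,\wt{B}_u$ produces an invariant trivialisation of the original bundle. It is unique because $\wt{B}$ is full.

For finite generation, let $\wt{B}^{(k)}$ be the subgroup in which only the feet of handles $1,\dots,k$ move. Let $\Sigma'$ be $\Sigma_J$ with the feet of the later handles removed. Forgetting the first $k-1$ handles gives the Fadell--Neuwirth sequence
\[
1\to\wt{B}^{(k-1)}\to\wt{B}^{(k)}\to P(\Sigma')\to 1 .
\]
The kernel is transitive on the first $k-1$ coordinates and fixes the others. So the stabiliser of $\phi$ in $\wt{B}^{(k)}$ is an extension of a point stabiliser in $P(\Sigma')$ by the stabiliser in $\wt{B}^{(k-1)}$. It is finitely generated by Lemma \ref{twofeet} and induction.

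\emph{Step 2: $B_J$ is ample.} The image of $\wt{B}$ in $B_J$ is ample, full, normal and of finite index. We add finitely many coset representatives using Lemma \ref{enlarge}(2).

\emph{Step 3: changing the disc system.} Choose $s\in\HH^1_2$ that takes $\{a_1,a_2\}$ to a slide $\{a_1,a'\}$. By Lemma \ref{slides}, we have $G_J=\langle B_J,s\rangle$. In $\Sigma_J$, the curve $a'$ bounds a disc $\Delta$ that contains one foot of each of the first two handles and no other foot.

Select one foot of every cut handle, choosing those outside $\Delta$ for the first two. Let $R\leq B_J$ be given by the pure braids in which only the selected feet move, and stay outside $\Delta$. It acts through a surjection onto $Q^u$, multiplying each coordinate on one side. So it is full.

Every element of $R$ preserves the system $s\alpha_J$. Cutting along $s\alpha_J$ and capping off replaces $\Delta$ and all the selected feet by discs, so the element becomes trivial. Thus $R\leq B_J\cap sB_Js^{-1}$, and Lemma \ref{enlarge}(2) applies.
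\end{proof}

\subsection{Gluing the extensions}
Write $G_c=G_{J_c}$ and $G_{cd}=G_{J_c\cup J_d}$. By Lemma \ref{support}(2), we have $G_{cd}\leq G_c\cap G_d$. Let $P_c$ be the stabiliser of $\phi$ in $G_c$, and define
\[
\Gamma=\langle P_1,P_2,P_3\rangle\leq\HH^1_g .
\]
This group is finitely generated by Proposition \ref{ample}.

\begin{proposition}\label{extend}
Every homomorphism $f$ from $\Gamma$ to a finite group extends uniquely to $\HH^1_g$.
\end{proposition}
\begin{proof}
By Proposition \ref{ample}, the restriction $f|_{P_c}$ has a unique extension $f_c$ to $G_c$. On $G_{cd}$, both $f_c$ and $f_d$ extend the restriction of $f$ to the stabiliser of $\phi$. They agree there, because $G_{cd}$ is ample.

Consider the generators in Proposition \ref{presentation}. Say that $b_i$ \textbf{meets} $J_c$ if $i$ or $i+1$ lies in $J_c$, and that elements of $\HH^1_4$ meet no $J_c$. The sets $J_c$ are separated by single indices, so each generator meets at most one of them. By Lemma \ref{support}(1), a generator that meets neither $J_c$ nor $J_d$ lies in $G_{cd}$. We may therefore define
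\[
\wt{f}(t)=f_c(t),
\]
where $t$ is a generator and $J_c$ is any set that $t$ does not meet. Each relation involves at most two generators outside $\HH^1_4$, so all of its generators miss a common $J_c$. Hence $\wt{f}$ defines a homomorphism on $\HH^1_g$. It agrees with $f_c$ on the subgroup generated by the generators that miss $J_c$. Any extension of $f$ restricts to $f_c$ on $G_c$, so it must equal $\wt{f}$.

It remains to show that $\wt{f}|_\Gamma=f$. Let $\beta_1$ be the half twist exchanging $Y_1$ with $Y_2$, and let $\beta_2$ exchange $Y_2$ with $Y_3$. In each case the order of the summands within the two subsurfaces is preserved, so both elements fix $\phi$. The element $\beta_1$ is a word in generators that miss $J_3$, and $\beta_2$ is a word in generators that miss $J_1$. So both lie in $\Gamma$, and $\wt{f}(\beta_i)=f(\beta_i)$.

They also permute the curves $a_i$ and commute with $\HH^1_2$. Consequently
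\[
\beta_1G_1\beta_1^{-1}=G_2,\qquad \beta_2G_2\beta_2^{-1}=G_3,\qquad \beta_2G_{23}\beta_2^{-1}=G_{23}.
\]
Thus $\Gamma=\langle P_3,\beta_1,\beta_2\rangle$, and it suffices to prove that $\wt{f}=f_3$ on $G_3$.

The two maps agree on $\HH^1_{g-6}$, which is generated by generators that miss $J_3$. The group $G_3$ is generated by $\HH^1_{g-6}$ and pushes $p$ of a foot of handle $g-6$ along standard loops in $Y_3$. Write such a push as $p=\beta_2p'\beta_2^{-1}$. Then $p'$ pushes a foot of handle $g-13$ along a loop in $Y_2$, so $p'\in\HH^1_{g-6}\cap G_{23}$.

The two homomorphisms on $G_{23}$ given by
\[
h\mapsto f_3(\beta_2h\beta_2^{-1})\qquad\text{and}\qquad h\mapsto f(\beta_2)f_3(h)f(\beta_2)^{-1}
\]
agree on the stabiliser of $\phi$. They are therefore equal, and
\[
f_3(p)=f(\beta_2)f_3(p')f(\beta_2)^{-1}=\wt{f}(\beta_2)\wt{f}(p')\wt{f}(\beta_2)^{-1}=\wt{f}(p).\qedhere
\]
\end{proof}

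\subsection{Forgetting the marked disc}
The kernel $N$ of the surjection $\HH^1_g\to\HH_g$ is the disc-pushing subgroup, which is the fundamental group of the unit tangent bundle of $\partial V$.

\begin{lemma}\label{kernel}
The group $N$ is the normal closure in $\HH^1_g$ of $N\cap\Gamma$.
\end{lemma}
\begin{proof}
The half twists permute the summands. So $N$ is normally generated by the twist around the marked disc and the pushes of that disc along loops through $S_1$. These elements are supported in the complement of $S_2,\dots,S_g$. If we cap off the $g-1$ resulting holes, each becomes a power of the boundary twist of a one-holed torus. They therefore lie in the group $\Lambda$ generated by $\HH^1_1$ and the framed pure braids of these holes. We show that $\Lambda\leq\Gamma$.

The group $\Lambda$ is generated by $\HH^1_1$, twists around curves in the planar part that enclose one or two holes, and pushes of one hole along a standard loop through $S_1$. Each generator is supported near at most two of the tori and an arc joining them in the planar part. By Lemma \ref{support}(1), it lies in some $G_c$.

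Each generator also fixes $\phi$. Elements of $\HH^1_1$ can only invert $x_1$, the twists act trivially on $\pi$, and a push conjugates one $x_i$ by a power of $x_1$. Since $\phi(x_1)=1$, each generator lies in some $P_c$.
\end{proof}

We can now prove Theorem \ref{thm-pair}. Let $\overline{\Gamma}$ be the image of $\Gamma$ in $\HH_g$. It is finitely generated, and it is residually finite because mapping class groups are.

A homomorphism from $\overline{\Gamma}$ to a finite group pulls back to $\Gamma$, and then extends uniquely to $\HH^1_g$ by Proposition \ref{extend}. The extension kills $N\cap\Gamma$, so it kills $N$ by Lemma \ref{kernel}. Thus every such homomorphism extends uniquely to $\HH_g$, and the inclusion induces an isomorphism of profinite completions.

The group $\overline{\Gamma}$ fixes the conjugacy class of $\phi$. The $\HH_g$-orbit of this class contains the classes of all elements of the infinite set $X_{J_3}$. These classes are distinct, since an element of $Q$ that centralises $q_1$ and $q_2$ is trivial. Hence $\overline{\Gamma}$ has infinite index. By Corollary \ref{cohopf}, it is not isomorphic to $\HH_g$. \qed

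\end{document}
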